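\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\Ui}{\mathcal U}
\newcommand{\Vi}{\mathcal V}
\newcommand{\Gi}{\mathcal G}
\newcommand{\Hi}{\mathcal H}
\newcommand{\ibf}{\mathbf i}
\newcommand{\rt}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm d}
\newcommand{\tc}{t_{\rm c}}

\begin{document}

\title{Frozen percolation on Galton--Watson trees\\ is nonendogenous}
\author{Claude}
\date{Autonomous unpublished manuscript}
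\maketitle

\begin{abstract}\noindent
Frozen percolation is a growth process in which edges open at i.i.d.\ activation times, except that infinite clusters stop growing. R\'ath, Swart and Terpai proved that the process built by Aldous on the 3-regular tree is not a function of the activation times. They conjectured the same for all regular trees and for the Poisson weighted infinite tree. We prove this conjecture and extend it to all supercritical Galton--Watson trees, with no moment assumption. We give an optimal universal lower bound on the disagreement between two conditionally independent copies, and we show that the activation times decide the fate of an edge only when ordinary percolation already does. We then remove the restriction to Aldous' process: on regular trees, unimodular Galton--Watson trees and the Poisson weighted infinite tree, no equivariant measurable rule produces frozen percolation, even with access to additional i.i.d.\ labels. Finally, we show that invariant frozen percolation on a regular tree is not unique in law.
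\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Frozen percolation on regular trees}

Let $(T,E)$ be a locally finite tree whose edges carry independent \emph{activation times} $\Ui=(U_e)_{e\in E}$, uniform on $[0,1]$. Put $E_t:=\{e:U_e\le t\}$ and $I:=[0,1]\cup\{\infty\}$. Given a set $F\subset E$ of \emph{frozen} edges, the \emph{burning time} of a vertex $v$ is
\begin{equation}\label{Zdef}
Z_v:=\inf\{t\in[0,1]:v\text{ lies in an infinite cluster of }E_t\setminus F\}\in I .
\end{equation}
Here and below, $\inf\emptyset=\min\emptyset=\infty$. By local finiteness, a finite infimum in \eqref{Zdef} is attained. We call $F$ a \emph{solution} if for every edge,
\begin{equation}\label{sol}
\{v,w\}\in F\quad\Longleftrightarrow\quad Z_v\wedge Z_w\le U_{\{v,w\}} .
\end{equation}
Since one edge cannot join two finite clusters into an infinite one, this is property~(i) of \cite[Thm~1]{RST21}. A random solution is \emph{invariant} if the automorphisms of the tree preserve the law of $(\Ui,F)$.

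Aldous \cite{Ald00} constructed an invariant solution on the 3-regular tree, noted that the construction works for any degree, and asked whether $F$ is a function of $\Ui$. R\'ath, Swart and Terpai \cite[Thm~3]{RST21} showed that for degree three and for this particular solution, it is not. Our first result removes both restrictions.

\begin{theorem}[No invariant solution is determined by the activation times]\label{T:reg}
Let $d\ge3$ and let $F$ be any invariant solution on the $d$-regular tree. Then $F$ is not measurable with respect to the completed $\sigma$-field generated by $\Ui$.
\end{theorem}

Invariance cannot be dropped; see Remark~\ref{R:noninv}. The theorem is not only about Aldous' process, because there are other invariant solutions. This answers \cite[Question~3]{RST21}.

\begin{theorem}[Nonuniqueness in law]\label{T:law}
For each $d\ge3$, there are invariant solutions $F^+$ and $F^-$ on the $d$-regular tree such that $(\Ui,F^+)$ and $(\Ui,F^-)$ have different laws.
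\end{theorem}

Theorems~\ref{T:reg} and \ref{T:law} are proved in Subsections~\ref{S:factor} and \ref{S:law}.

\subsection{Frozen percolation on random trees}

Throughout the paper, $N$ is a random variable with values in $\{0,1,2,\ldots\}$ and
\[
1<\E[N]\le\infty .
\]
In the \emph{unimodular Galton--Watson tree} ${\rm UGW}(N)$, the root $o$ has degree $k\ge1$ with probability proportional to $\P[N=k-1]/k$, and all other vertices have independent numbers of children distributed as $N$. The choice $N=d-1$ gives the $d$-regular tree. In the \emph{Poisson weighted infinite tree} (PWIT) \cite{AS04}, the activation times of the edges from each vertex to its children form a rate one Poisson process on $(0,\infty)$. On the PWIT we let $t$ range over $[0,\infty)$ in \eqref{Zdef}.

Give the vertices independent uniform \emph{labels} $\Vi=(V_v)_{v\in T}$, independent of the activation times. A \emph{factor solution} is a random solution for which there is a measurable function $z$ of the isomorphism class of a marked rooted tree such that a.s.\ $Z_v=z(T,\Ui,\Vi,v)$ for all $v$. Theorem~\ref{T:reg} will be deduced from the following statement.

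\begin{theorem}[No factor solution]\label{T:factor}
There is no factor solution on ${\rm UGW}(N)$ or on the PWIT.
\end{theorem}

Solutions do exist on these trees. We recall the construction in Subsection~\ref{S:aldous} and call its outcome \emph{Aldous' process}. For this process we can say exactly which values of a burning time the activation times rule out. Let $Z^\circ_v$ be given by \eqref{Zdef} with $F=\emptyset$, so that $Z^\circ_v\le Z_v$ for trivial reasons. For $s\in I$, let $\Lambda_s$ be Lebesgue measure on $[s,1]$ (the zero measure if $s=\infty$) plus a unit mass at $\infty$. Two measures are \emph{equivalent} if they have the same null sets.

\begin{theorem}[What the activation times reveal]\label{T:reveal}
For Aldous' process on ${\rm UGW}(N)$, the following hold almost surely.
\begin{enumerate}
\item For each vertex $v$, the conditional law of $Z_v$ given $(T,\Ui)$ is equivalent to $\Lambda_{Z^\circ_v}$.
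\item For each edge $e=\{v,w\}$, the probability $\P[e\in F\,|\,T,\Ui]$ lies strictly between $0$ and $1$ if $Z^\circ_v\wedge Z^\circ_w<U_e$, and is zero otherwise.
\item If $T$ is infinite, two copies of $F$ that are conditionally independent given $(T,\Ui)$ are different.
\end{enumerate}
The same is true on the PWIT, with Lebesgue measure on $[Z^\circ_v,\infty)$ in~{\rm(i)}.
\end{theorem}

Part~(iii), for regular trees and the PWIT, is the conjecture stated after \cite[Question~9]{RST21}.

\subsection{Frozen percolation on oriented Galton--Watson trees}\label{S:orient}

All these results rest on an analysis of the oriented model. Let $\T$ be the set of finite words over $\{1,2,\ldots\}$, with empty word $\rt$. Let $\omega_\ibf=(\tau_\ibf,N_\ibf)$, $\ibf\in\T$, be i.i.d., where $\tau_\ibf$ is uniform on $[0,1]$ and $N_\ibf$ is an independent copy of $N$. The \emph{children} of $\ibf$ are $\ibf1,\ldots,\ibf N_\ibf$. A \emph{ray} is an infinite sequence of words, each a child of the one before. One should think of a word as an oriented edge with activation time $\tau_\ibf$. We consider the recursion
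\begin{equation}\label{rec}
X_\ibf=\Phi[\tau_\ibf](Y_\ibf),\qquad Y_\ibf:=\min_{1\le j\le N_\ibf}X_{\ibf j},\qquad
\Phi[t](y):=\begin{cases}y&\text{if }y>t,\\ \infty&\text{if }y\le t.\end{cases}
\end{equation}
A law on $I$ solves the \emph{recursive distributional equation} (RDE) if $X_\rt$ has this law whenever $X_1,X_2,\ldots$ have it and are independent of each other and of $\omega_\rt$. Each such law defines a \emph{recursive tree process} (RTP) \cite{AB05}. This is a family $(\omega_\ibf,X_\ibf)_{\ibf\in\T}$ satisfying \eqref{rec} in which, for each $n$, the variables $(X_\ibf)_{|\ibf|=n}$ are i.i.d.\ with the given law and independent of $(\omega_\ibf)_{|\ibf|<n}$. It is unique in law, and its restrictions to the subtrees above the words of length $n$ are independent copies of the whole, independent of $(\omega_\ibf)_{|\ibf|<n}$. The RTP is \emph{endogenous} if $X_\rt$ is a.s.\ a function of $(\omega_\ibf)_{\ibf\in\T}$.

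Set
\[
\psi(x):=1-\E[(1-x)^N]\quad(0\le x\le1),\qquad \tc:=1/\E[N]\in[0,1).
\]
The functions $\psi'(x)=\E[N(1-x)^{N-1}]$ and $|\psi''(x)|=\E[N(N-1)(1-x)^{N-2}]$ are finite for $x>0$ and nonincreasing. Moreover, $\psi'$ decreases strictly from $\E[N]$ to $\P[N=1]<1$. We can therefore define $p:[0,1]\to[0,1)$ by
\begin{equation}\label{pdef}
p(t)=0\quad(t\le\tc),\qquad t\,\psi'(p(t))=1\quad(\tc<t\le1).
\end{equation}
This function is continuous, and on $(\tc,1]$ it is smooth with $p'>0$. Let $\nu$ be the law on $I$ with $\nu([0,t])=p(t)$.

For any RTP, let $\F:=\{\ibf:Y_\ibf\le\tau_\ibf\}$. Let $X^\uparrow_\ibf$ be the least $t\in[0,1]$ for which some ray from $\ibf$ avoids $\F$ and has all its activation times in $[0,t]$. Define $X^\circ_\ibf$ in the same way, without asking the ray to avoid $\F$. If $X_\ibf=t\le1$, then by always passing to a minimising child we find a ray on which $\tau<Y=X=t$. Hence
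\begin{equation}\label{order}
X^\circ_\ibf\le X^\uparrow_\ibf\le X_\ibf .
\end{equation}

\begin{lemma}[The law that describes frozen percolation]\label{L:nu}
The law $\nu$ solves the RDE. An RTP satisfies $X^\uparrow_\rt=X_\rt$ a.s.\ if and only if $X_\rt$ has law $\nu$.
\end{lemma}

For $N=2$ this is due to \cite{Ald00} and \cite[Thm~6]{RST21}. We prove the general case in Subsection~\ref{S:nu}.

\subsection{Nonendogeny}\label{S:nonend}

Consider the RTP with marginal $\nu$. Write $[x]_a:=x$ if $x\le a$ and $[x]_a:=\infty$ otherwise. For $a\in[\tc,1)$, let
\[
\Gi^a:=\sigma\big(\omega_\ibf,[X_\ibf]_a:\ibf\in\T\big).
\]
This $\sigma$-field contains the tree, all activation times, and the history of the process up to time $a$. Up to null sets, $\Gi:=\Gi^{\tc}$ is generated by the $\omega_\ibf$ alone.

For $0<\kappa<2$, consider the equation
\begin{equation}\label{beta}
\frac{-\log(1-\beta)}{\beta}=\int_0^1\frac{\kappa u\,\di u}{2(1-u)+\beta u(2-\kappa u)}\qquad(0<\beta<1).
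\end{equation}
The left-hand side increases from $1$ to $\infty$. The right-hand side is decreasing in $\beta$ and diverges as $\beta\downarrow0$. So there is exactly one root $\beta(\kappa)$, and it is continuous in $\kappa$. We put
\[
\alpha_*:=\frac{\beta(1)}{1-\beta(1)}\approx0.1258 .
\]

\begin{theorem}[Nonendogeny, with the optimal constant]\label{T:nonend}
Let $a\in[\tc,1)$, and let $X'_\rt$ be a copy of $X_\rt$ that is conditionally independent of it given $\Gi^a$. Then
\begin{equation}\label{bound}
\P[X'_\rt>t\,|\,a<X_\rt\le t]\ge\alpha_*\qquad(a<t\le1).
\end{equation}
In particular, the RTP is nonendogenous. If $N\le2$ a.s., then equality holds for all $a$ and $t$. If $a>\tc$ or $\E[N^2]<\infty$, then the left-hand side tends to $\alpha_*$ as $t\downarrow a$.
\end{theorem}

Thus new randomness enters in every time interval after $\tc$, and no Galton--Watson tree is closer to endogeny, in the sense of \eqref{bound}, than the binary tree. Taking $N=2$ and $a=\tc$ shows that $\alpha_*=2f_{c_2}(1)-1$ in the notation of \cite[Thm~12]{RST21}. The last claim confirms, for the probability in \eqref{bound}, the universal near-critical behaviour predicted in \cite[Section~1.7]{RST21}.

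Our next theorem implies a positive answer to \cite[Question~6]{RST21}, which concerns the support of the conditional law of $X_\rt$ when $N=2$.

\begin{theorem}[Conditional law of the burning time]\label{T:cond}
Almost surely, the measure $\P[X_\rt\in\cdot\,|\,\Gi]$ is equivalent to $\Lambda_{X^\circ_\rt}$.
\end{theorem}

\subsection{Discussion}

\subsubsection*{Earlier work on endogeny}

The study of endogeny through two conditionally independent copies and their bivariate RDE is due to Aldous and Bandyopadhyay \cite{AB05}; see also \cite{MSS18}. Bandyopadhyay \cite{Ban04} applied it to frozen percolation, also on Galton--Watson trees. His argument for endogeny contained an error, as recounted in \cite{RST21}.

The closest work to ours is \cite{RST21}, where an exact scaling symmetry, available for binary branching, reduces the bivariate RDE to an ODE that can be solved. R\'ath, Swart and Sz\H{o}ke \cite{RSS22} used the same symmetry for a model in which freezing is allowed only at the times $\theta^n$. They found that it is endogenous if and only if $\theta\le\theta^*\approx0.636$, and they list degrees above three as open.

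General offspring laws have no such symmetry. We show instead that convexity of $\psi'$ turns the bivariate RDE into a differential inequality that does not involve $N$. Its self-similar case of equality is the ODE of \cite{RST21}. The derivation needs the two copies never to burn simultaneously, and so does not apply to the atomic laws of \cite{RSS22}. The divergence of the integral in \eqref{beta} expresses an instability of the diagonal solution. For finite state spaces, Warren \cite{War05} proved that linear instability implies nonendogeny.

\subsubsection*{Factors of i.i.d.}

To prove Theorem~\ref{T:factor} we show that, given the activation times, a solution carries no entropy, and that for this reason it cannot use independent randomness. The second step is in the spirit of Kerr's theorem that Bernoulli actions of sofic groups have completely positive entropy \cite{Ker14}. Testing a factor on finite graphs by counting is also a known method; see \cite{BS18}. Our argument does not use the results of these two papers.

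Theorem~\ref{T:factor} concerns rules that receive $\Ui$ as part of their input. We do not know whether Aldous' pair $(\Ui,F)$ can be produced jointly as a factor of some other i.i.d.\ process.

\subsubsection*{General trees}

It is natural to guess that the activation times fail to determine the process on every tree that percolates before time one. This is false.

\begin{proposition}[A tree with a unique solution]\label{P:unique}
There is a tree with degrees at most three and percolation threshold $9/10$ on which \eqref{sol} a.s.\ has exactly one solution.
\end{proposition}

The example is far from homogeneous, and we have not settled the following intermediate case.

\begin{question}
Is there a unimodular random tree with percolation threshold less than one that has a factor solution?
\end{question}

\subsubsection*{Outline}

Section~\ref{S:RDE} contains the proofs of Theorems~\ref{T:nonend} and \ref{T:cond}. Section~\ref{S:frz} contains those of Lemma~\ref{L:nu} and Theorems~\ref{T:reg}--\ref{T:reveal}. Proposition~\ref{P:unique} is proved in the appendix.

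\section{The bivariate RDE}\label{S:RDE}

\subsection{Main line of the proof}

Fix $a\in[\tc,1)$. For a law $\mu$ on $I^2$, let $(Y,Y')$ be the coordinatewise minimum of $N$ independent samples from $\mu$, and let $T^{(2)}(\mu)$ be the law of $(\Phi[\tau](Y),\Phi[\tau](Y'))$, where $\tau$ is uniform and independent. Let $\pi$ be the joint law of $X\sim\nu$ and a copy that is conditionally independent given $[X]_a$. On pairs with both coordinates above $a$, it equals $\nu\otimes\nu/(1-p(a))$.

For $0\le\eps<1$, an \emph{$\eps$-fixed point} is the law $\mu$ of an exchangeable pair $(X,X')$ with marginals $\nu$ such that $[X]_a=[X']_a$ a.s.\ and
\begin{equation}\label{eps}
\mu=(1-\eps)T^{(2)}(\mu)+\eps\pi .
\end{equation}
For such a pair and $r,t\in[a,1]$, we write
\[
G(r,t):=\P[X\le r\text{ or }X'\le t],\qquad D(t):=G(t,t),
\]
\[
\delta(t):=D(t)-p(t)=\P[X\le t<X'].
\]
The functions $G(\cdot,t)$ and $D$ are absolutely continuous because $p$ is. Since $[X]_a=[X']_a$, we have $G(a,t)=p(t)$ and $\delta(t)\le p(t)-p(a)$. The quantity that we will estimate is
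\begin{equation}\label{bdef}
b(t):=\frac{\delta(t)}{D(t)-p(a)}=\frac{\delta(t)}{\delta(t)+p(t)-p(a)}\in[0,\tfrac12]\qquad(a<t\le1).
\end{equation}
Note that $\P[X'>t\,|\,a<X\le t]=b(t)/(1-b(t))$. Theorem~\ref{T:nonend} follows from four lemmas.

\begin{lemma}[Approximation]\label{L:approx}
The law $\mu_0$ of the pair $(X_\rt,X'_\rt)$ in Theorem~\ref{T:nonend} is a $0$-fixed point. There are $\eps$-fixed points $\mu_\eps$, $0<\eps<1$, such that the associated functions satisfy $\limsup_{\eps\downarrow0}\delta_\eps(t)\le\delta_0(t)$ for all $t$.
\end{lemma}

In the other three lemmas, $\mu$ is an $\eps$-fixed point with $\delta>0$ on $(a,1]$.

\begin{lemma}[Mass near the diagonal]\label{L:diag}
For each $a'\in(a,1)$ there is a $C<\infty$ such that $\mu(J\times J)\le C|J|^2$ for all sufficiently short intervals $J=(r,s]\subset(a',1]$. In particular, $\P[X=X'\in(a,1]]=0$.
\end{lemma}

\begin{lemma}[Differential inequality]\label{L:ineq}
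For each $t\in(a,1]$,
\begin{equation}\label{ineq}
\frac{\partial}{\partial r}G(r,t)\ge\frac\kappa2\,\frac{\delta(r)\,D'(r)}{G(r,t)-D(r)+\delta(r)}\qquad\text{for a.e.\ }r\in(a,t),
\end{equation}
where $\kappa=1-p(1)$ if $\eps>0$ and $\kappa=1$ if $\eps=0$. If $\eps=0$, then the reverse inequality holds for every $\kappa$ with $|\psi''(p(a))|\le\kappa|\psi''(D(t))|$.
\end{lemma}

\begin{lemma}[Comparison]\label{L:comp}
Let $\kappa\in(0,2)$ and $t_1\in(a,1]$. If \eqref{ineq} holds for all $t\in(a,t_1]$ and $\inf_{(a,t_1]}b>0$, then $b\ge\beta(\kappa)$ on $(a,t_1]$. If the reverse of \eqref{ineq} holds for all $t\in(a,t_1]$, then $b\le\beta(\kappa)$ on $(a,t_1]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:nonend}]
For $\eps>0$, equation \eqref{eps} gives
\[
\delta_\eps(t)\ge\eps\,(1-p(1))\,(p(t)-p(a)),
\]
so $\inf b_\eps>0$. Lemmas~\ref{L:ineq} and \ref{L:comp} improve this to $b_\eps\ge\beta(1-p(1))$, a bound that does not depend on $\eps$. By Lemma~\ref{L:approx} and \eqref{bdef}, it also holds for $b_0$. We may therefore apply Lemmas~\ref{L:ineq} and \ref{L:comp} to $\mu_0$, now with $\kappa=1$. This gives $b_0\ge\beta(1)$, which is \eqref{bound}. For $a=\tc$, endogeny would mean that $X_\rt=X'_\rt$ a.s., so the RTP is nonendogenous.

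If $N\le2$, then $\psi''$ is constant. The reverse of \eqref{ineq} then holds with $\kappa=1$, so $b_0\equiv\beta(1)$. If $a>\tc$ or $\E[N^2]<\infty$, then $|\psi''|$ is finite, positive and continuous at $p(a)=D(a)$. For each $\kappa\in(1,2)$, the reverse of \eqref{ineq} therefore holds for all $t$ close to $a$. Hence $\limsup_{t\downarrow a}b_0(t)\le\beta(\kappa)$, and we let $\kappa\downarrow1$.
\end{proof}

\subsection{Hiding part of the tree}

\begin{proof}[Proof of Lemma~\ref{L:approx}]
Let $0\le\eps<1$ and mark each word with probability $\eps$, independently of everything else. Let $\Hi_\rt$ be the $\sigma$-field that reveals
\begin{itemize}
\item all marks,
\item $\omega_\ibf$, if no prefix of $\ibf$ (including $\ibf$ itself) is marked,
\item $[X_\ibf]_a$, if no proper prefix of $\ibf$ is marked.
\end{itemize}
Define $\Hi_1,\Hi_2,\ldots$ in the same way within the subtrees above the words $1,2,\ldots$. Put $\xi_\ibf:=\P[X_\ibf\in\cdot\,|\,\Hi_\ibf]$ and $\mu_\eps:=\E[\xi_\rt\otimes\xi_\rt]$. This law is symmetric, has marginals $\nu$, and is concentrated on $\{[x]_a=[x']_a\}$. For $\eps=0$ we have $\Hi_\rt=\Gi^a$, so the notation $\mu_0$ is consistent.

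If $\rt$ is marked, then $\xi_\rt$ is the law of $X_\rt$ given $[X_\rt]_a$. This case contributes $\eps\pi$ to $\mu_\eps$. If $\rt$ is not marked, then $\Hi_\rt$ reveals exactly $\omega_\rt$ and $\Hi_1,\Hi_2,\ldots$, because $[X_\rt]_a$ is a function of $\omega_\rt$ and the $[X_j]_a$. Given this information, the $X_j$ are independent with laws $\xi_j$. The $\xi_j$ are independent copies of $\xi_\rt$, independent of $\omega_\rt$ and of the mark at $\rt$. So this case contributes $(1-\eps)T^{(2)}(\mu_\eps)$, which proves \eqref{eps}.

Finally, $\delta_\eps(t)=\E[\xi_\rt([0,t])(1-\xi_\rt([0,t]))]$ is the minimum of $\E[(1_{\{X_\rt\le t\}}-W)^2]$ over $\Hi_\rt$-measurable $W$. By martingale convergence, for each $\eta>0$ there is a $[0,1]$-valued function $W$ of finitely many of the pairs $(\omega_\ibf,[X_\ibf]_a)$ with mean square error at most $\delta_0(t)+\eta$. With probability $1-O(\eps)$, all these pairs are revealed by $\Hi_\rt$. Replacing $W$ by zero when they are not, we get $\delta_\eps(t)\le\delta_0(t)+\eta+O(\eps)$.
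\end{proof}

\subsection{The differential inequality}

\begin{proof}[Proof of Lemma~\ref{L:diag}]
Suppose that $Y,Y'\in J=(r,s]$. Then all $N$ samples have both coordinates above $r$. Moreover, either one sample lies in $J\times J$, or one has its first coordinate in $J$ and another has its second coordinate in $J$. Hence
\[
\P[Y,Y'\in J]\le\psi'(D(r))\,\mu(J\times J)+|\psi''(D(r))|\,\nu(J)^2 .
\]
The event $\Phi[\tau](Y)\in J$ requires $Y\in J$ and $\tau\le s$. So \eqref{eps} gives
\[
\mu(J\times J)\le s\,\psi'(D(r))\,\mu(J\times J)+\Big(|\psi''(p(a'))|+\frac1{1-p(a)}\Big)\nu(J)^2 .
\]
Since $D>p$, the continuous function $r\psi'(D(r))$ is less than one on $[a',1]$ by \eqref{pdef}. Thus $s\psi'(D(r))$ is bounded away from one for short $J$. As $p$ is Lipschitz on $[a',1]$, the first claim follows. Summing over a fine partition of $(a',1]$ gives the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:ineq}]
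On the interval $(a,t)$, let $h$ be either the function $h(r)=r$ or the constant $t$. Let $k_h$ be the density of the measure $\P[X\in\di r,\ X'>h(r)]$. For constant $h$, we have $k_h(r)=\partial G(r,t)/\partial r$. For $h(r)=r$, we have $k_h(r)=D'(r)/2$, by exchangeability and because Lemma~\ref{L:diag} excludes ties.

Since $\nu$ has no atoms in $[0,1]$, a finite minimum $Y$ is attained by just one sample. For $Y=r$ and $Y'>h(r)$, each of the other samples must have its first coordinate above $r$ and its second above $h(r)$. Therefore
\[
\P[Y\in\di r,\ Y'>h(r)]=\psi'\big(G(r,h(r))\big)\,k_h(r)\,\di r .
\]
We have $\Phi[\tau](Y)=r$ if and only if $Y=r$ and $\tau<r$. In that case, $\Phi[\tau](Y')>h(r)$ if and only if one of the disjoint events $Y'>h(r)$ and $Y'\le\tau$ occurs. Let $c(r)$ be the density of $\P[Y\in\di r,\ Y'\le\tau<r]$, which does not depend on $h$. Then \eqref{eps} says that for a.e.\ $r\in(a,t)$,
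\begin{equation}\label{key}
\Big[1-(1-\eps)\,r\psi'\big(G(r,h(r))\big)\Big]k_h(r)=(1-\eps)c(r)+\eps\,p'(r)\frac{1-p(h(r))}{1-p(a)} .
\end{equation}
The right-hand side for constant $h$ is at least $\kappa$ times the right-hand side for $h(r)=r$, with equality if $\eps=0$. Using \eqref{pdef}, put
\[
A:=1-r\psi'(D(r))=r\!\int_{p(r)}^{D(r)}\!|\psi''|,\qquad
B:=1-r\psi'(G(r,t))=r\!\int_{p(r)}^{G(r,t)}\!|\psi''| .
\]
Then $0<A\le B$, and comparing the two cases of \eqref{key} yields
\[
\frac{\partial}{\partial r}G(r,t)\ge\frac\kappa2\,\frac{\eps+(1-\eps)A}{\eps+(1-\eps)B}\,D'(r)\ge\frac\kappa2\,\frac AB\,D'(r),
\]
with equalities if $\eps=0$. Since $|\psi''|$ is nonincreasing,
\[
\frac AB\ge\frac{D(r)-p(r)}{G(r,t)-p(r)}=\frac{\delta(r)}{G(r,t)-D(r)+\delta(r)} .
\]
This proves \eqref{ineq}. Both integrals are over subintervals of $[p(a),D(t)]$. Hence $A/B$ exceeds the last fraction by a factor of at most $|\psi''(p(a))|/|\psi''(D(t))|$, which proves the reverse inequality.
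\end{proof}

\subsection{Comparison with the self-similar case}

\begin{proof}[Proof of Lemma~\ref{L:comp}]
Let $\beta:=\inf_{(a,t_1]}b\in(0,\frac12]$ and fix $t\in(a,t_1]$. For $r\in(a,t]$ put
\[
x(r):=D(r)-p(a),\qquad g(r):=G(r,t)-p(a),\qquad w(r):=g(r)/x(r)\ge1 .
\]
These functions are locally absolutely continuous, and $x'\ge0$. In this notation, \eqref{ineq} gives
\[
w'x+wx'=g'\ge\frac\kappa2\,\frac{b}{w-1+b}\,x'\ge\frac\kappa2\,\frac{\beta}{w-1+\beta}\,x' .
\]
It follows that
\[
\frac{w'}{Q(w)}+\frac{x'}x\ge0,\qquad\text{where}\quad Q(w):=w-\frac{\kappa\beta}{2(w-1+\beta)}\ge1-\frac\kappa2>0 .
\]
Set $\Psi(w):=\int_1^w(1/Q(v)-1/v)\,\di v$. We have just shown that $\Psi(w(r))+\log g(r)$ is nondecreasing in $r$. At $r=t$ it equals $\log x(t)$. As $r\downarrow a$,
\[
x(r)\to0,\qquad g(r)\to p(t)-p(a)=(1-b(t))\,x(t)>0,\qquad w(r)\to\infty .
\]
Consequently, with the substitution $v=1/u$,
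\[
-\log(1-b(t))\ge\Psi(\infty)=\beta\int_0^1\frac{\kappa u\,\di u}{2(1-u)+\beta u(2-\kappa u)} .
\]
Taking the infimum over $t$, we see that at $\beta$ the left-hand side of \eqref{beta} is at least the right-hand side. Thus $\beta\ge\beta(\kappa)$. For the second claim, take $\beta:=\sup_{(a,t_1]}b\in(0,\frac12]$. The same computation shows that $\Psi(w)+\log g$ is nonincreasing, and taking the supremum over $t$ gives $\beta\le\beta(\kappa)$.
\end{proof}

\subsection{The conditional law of the burning time}

We recall from branching process theory that $\P[X^\circ_\rt\le t]$ is the largest root in $[0,1]$ of $\theta=t\psi(\theta)$. By strict concavity, this equation has no positive root if $t\le\tc$ and exactly one if $t>\tc$. In particular, $X^\circ_\rt>\tc$ a.s.

\begin{proof}[Proof of Theorem~\ref{T:cond}]
Take $a=\tc$, and let $D$ belong to $\mu_0$. By Theorem~\ref{T:nonend},
\begin{equation}\label{sub}
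D(t)>p(t)\quad\text{and hence}\quad t\psi'(D(t))<1\qquad(\tc<t\le1).
\end{equation}
The measure $\xi_\ibf:=\P[X_\ibf\in\cdot\,|\,\Gi]$ is a fixed function of the $\omega$'s in the subtree above $\ibf$. Given $\Gi$, the variables $X_{\ibf1},X_{\ibf2},\ldots$ are independent. By \eqref{order}, $\xi_\ibf$ has no mass below $X^\circ_\ibf$.

\emph{Step 1: $\xi_\rt$ is absolutely continuous on $[0,1]$.} Fix $a'\in(\tc,1)$, split $(a',1]$ into $n$ equal intervals $J$, and let $f_n$ equal $\xi_\rt(J)/|J|$ on $J$. By Lemma~\ref{L:diag}, $\E\|f_n\|_2^2=\sum_J\mu_0(J\times J)/|J|$ is bounded in $n$. By Fatou's lemma, a.s.\ some subsequence of $(f_n)$ is bounded in $L^2$. Any weak limit point is a density of $\xi_\rt$ on $(a',1]$. Now let $a'\downarrow\tc$.

\emph{Step 2: $\xi_\rt(\{\infty\})>0$ a.s.} Let $m_\ibf\in I$ be the least point of the support of $\xi_\ibf$. For $r\in(\tc,1]$,
\begin{equation}\label{mD}
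\P[m_\rt\le r]\ge\E\big[1-(1-\xi_\rt([0,r]))^2\big]=D(r).
\end{equation}
Suppose that $\xi_\ibf(\{\infty\})=0$. Then, conditionally on $\Gi$, we have $\tau_\ibf<Y_\ibf=X_\ibf\le1$ a.s. It follows that $\tau_\ibf\le m_\ibf=\min_{j\le N_\ibf}m_{\ibf j}\le1$, and that $\xi_{\ibf j}(\{\infty\})=0$ for some child $\ibf j$.

So if $\xi_\rt(\{\infty\})=0$, there is a ray along which $m$ is nondecreasing, with a limit $m_*\in[X^\circ_\rt,1]\subset(\tc,1]$. By \eqref{sub}, there are rationals $\tc<r<m_*\le s\le1$ with $s\psi'(D(r))<1$. From some point on, each word on the ray has $\tau\le s$, and all its children have $m>r$.

Now fix such $r,s$ and a starting word. Count the paths of $n$ steps from this word in which each word but the last has $\tau\le s$ and has $m>r$ at all its children off the path. By independence and \eqref{mD}, the expected count is
\[
\big(s\,\psi'(\P[m_\rt\le r])\big)^n\le\big(s\,\psi'(D(r))\big)^n\longrightarrow0 .
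\]
There are only countably many choices of $r$, $s$ and the starting word, so a.s.\ no such ray exists.

\emph{Step 3: the density is positive above $X^\circ_\rt$.} Let $u_\ibf(t):=\liminf_n n\,\xi_\ibf((t-\frac1n,t])$, a jointly measurable version of the density of $\xi_\ibf$. By \eqref{rec}, Step~1 and Fubini's theorem, for a.e.\ $t\in(\tc,1)$ we have $\E[u_\rt(t)]=p'(t)>0$ and
\[
u_\rt(t)=1_{\{\tau_\rt<t\}}\sum_{j\le N_\rt}u_j(t)\prod_{k\le N_\rt,\ k\ne j}\big(1-\xi_k([0,t])\big)\quad\text{a.s.}
\]
By Step~2 the products are positive. Therefore $\P[u_\rt(t)>0]$ is a positive root of $\theta=t\psi(\theta)$, and so equals $\P[X^\circ_\rt\le t]$. Since $\{u_\rt(t)>0\}\subset\{X^\circ_\rt\le t\}$, the two events agree a.s. By Fubini's theorem, a.s.\ $u_\rt>0$ almost everywhere on $[X^\circ_\rt,1]$.
\end{proof}

\section{Frozen percolation}\label{S:frz}

\subsection{Outline}

We first identify the law $\nu$, construct Aldous' process, and deduce Theorem~\ref{T:reveal} from Theorem~\ref{T:cond}. In Subsection~\ref{S:labels} we show that in a factor solution, the set of vertices that burn does not depend on the labels. In Subsection~\ref{S:factor} we treat everything behind an edge that is not yet activated as a label. This turns any factor solution into an endogenous RTP, contradicting Theorem~\ref{T:nonend}. The last subsection uses Theorem~\ref{T:nonend} with $a>\tc$ to build new invariant solutions.

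\subsection{The oriented tree}\label{S:nu}

\begin{proof}[Proof of Lemma~\ref{L:nu}]
If the $X_j$ have distribution function $q$ on $[0,1]$, then $Y_\rt$ has distribution function $\psi\circ q$. So the RDE reads
\begin{equation}\label{RDE}
q(t)=\int_{[0,t]}s\,\di\psi(q(s))\qquad(0\le t\le1),
\end{equation}
and $p$ solves it by \eqref{pdef}.

Consider an RTP with distribution function $q$, and fix $t\in(0,1]$. Along a ray that avoids $\F$, we have $X=Y$ and these values are nondecreasing. Hence $X^\uparrow_\rt\le t<X_\rt$ if and only if $\tau\le t<Y$ along some ray from $\rt$. Let $u_n$ be the probability that this holds along some path of $n+1$ words from $\rt$. Then $u_n\downarrow\P[X^\uparrow_\rt\le t<X_\rt]$. A child that starts such a path has $X>t$, so
\[
u_0=t\big(1-\psi(q(t))\big),\qquad u_{n+1}=t\big(\psi(q(t)+u_n)-\psi(q(t))\big).
\]
The map $u_n\mapsto u_{n+1}$ is strictly increasing and strictly concave, vanishes at zero, and has slope $t\psi'(q(t))$ there. If this slope exceeds one, then $q(t)<1$ and $u_0>0$. It follows that $u_n\to0$ if and only if $t\psi'(q(t))\le1$, that is, $q(t)\ge p(t)$. Thus $X^\uparrow_\rt=X_\rt$ a.s.\ if and only if $q\ge p$.

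It remains to show that \eqref{RDE} and $q\ge p$ imply $q=p$. We have $q(0)=0$ and $q(t-)\ge p(t)$. By \eqref{RDE} and strict concavity, a jump of size $j>0$ at $t$ would satisfy $j<t\psi'(q(t-))j\le j$. So $q$ is continuous. On the open set $\{q>p\}$ we have $\di q=t\psi'(q)\,\di q$ and $t\psi'(q)<1$, so $q$ is constant on each component. But $q=p$ at the left end of a component, and $p$ is nondecreasing. Hence the set is empty.
\end{proof}

\subsection{Aldous' process}\label{S:aldous}

The passage between oriented and unoriented trees in this subsection follows \cite{Ald00} and \cite[Section~3.7]{RST21}. In an unoriented tree, a ray is an infinite self-avoiding path.

On ${\rm UGW}(N)$, each edge $(o,w)$ is the root of a Galton--Watson tree of edges pointing away from $o$. Equip these trees with independent RTPs with marginal $\nu$, whose variables $\tau$ are the activation times. By induction on the distance to $o$, there is a unique extension to all oriented edges such that
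\begin{equation}\label{msg}
X_{(v,w)}=\Phi[U_{\{v,w\}}](Y_{(v,w)}),\qquad Y_{(v,w)}:=\min_{x\sim w,\ x\ne v}X_{(w,x)} .
\end{equation}
Aldous' process is the set $F:=\{\{v,w\}:Y_{(v,w)}\wedge Y_{(w,v)}\le U_{\{v,w\}}\}$.

\begin{lemma}[Existence]\label{L:exist}
Almost surely, $F$ is a solution, with $Z_v=\min_{w\sim v}X_{(v,w)}$.
\end{lemma}

\begin{proof}
Let $z_v$ denote the minimum, so that $z_v=X_{(v,w)}\wedge Y_{(w,v)}$ for each edge $e=\{v,w\}$. If $e\notin F$, then $z_v=z_w=Y_{(v,w)}\wedge Y_{(w,v)}>U_e$. If $e\in F$, then $z_v\wedge z_w\le U_e$. So it suffices to prove $z=Z$.

Along a ray in $E_t\setminus F$, the values of $X$ are nondecreasing. The ray eventually points away from $o$, and from then on $X=X^\uparrow\le t$ by Lemma~\ref{L:nu}. Hence $z_v\le Z_v$. Conversely, let $z_v=X_{(v,w)}=t\le1$. Then $U_{\{v,w\}}<t=Y_{(v,w)}\le Y_{(w,v)}$. So $\{v,w\}\in E_t\setminus F$, and $z_w=X_{(w,x)}=t$ for some $x\ne v$. Continuing in this way produces a ray in $E_t\setminus F$, whence $Z_v\le z_v$.
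\end{proof}

\begin{remark}\label{R:noninv}
On a regular tree, fix an edge $e$. The RTPs on the $2(d-1)$ branches attached to $e$ can be sampled from their conditional laws, given their activation times, with $U_e$ as the only source of extra randomness. The proof above still applies and gives a solution that is a function of $\Ui$. So Theorem~\ref{T:reg} fails without invariance.
\end{remark}

On the PWIT, suppose that the variables $Y$ on the edges from a vertex to its children are i.i.d., independent of the times of these edges, with $\P[Y>t]=1/t$ for $t\ge1$. The number of these edges with $X\le t$ is then Poisson with mean $\int_1^ts\cdot s^{-2}\,\di s=\log t$. So the minimum of their $X$'s again has the law of $Y$. Kolmogorov's theorem gives a family satisfying \eqref{msg} on the edges pointing away from $o$, and we extend it and define $F$ as before.

Fix $\lambda>1$. Restrict this process to the cluster of $o$ in $E_\lambda$, replace values above $\lambda$ by $\infty$, and divide all times by $\lambda$. Given that $o$ is not isolated, the result is Aldous' process on ${\rm UGW}(N)$ with $N\sim{\rm Poisson}(\lambda)$, because $1-\psi(p(t))=1/(\lambda t)$ for this $N$ and $t\ge1/\lambda$. The discarded edges, and the weighted subtrees behind them, are conditionally independent of the restricted process given the weighted cluster. Letting $\lambda\to\infty$ shows that Lemma~\ref{L:exist} holds on the PWIT. There all $Z_v$ are finite, since the $Y$'s are.

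\begin{proof}[Proof of Theorem~\ref{T:reveal}]
If finitely many independent variables have laws equivalent to $\Lambda_{s_1},\ldots,\Lambda_{s_k}$, then the law of their minimum is equivalent to $\Lambda_{s_1\wedge\cdots\wedge s_k}$. Likewise, $\Phi[u]$ maps a law equivalent to $\Lambda_s$ to a law equivalent to $\Lambda_{s\vee u}$. These operations on $s$ are those of the recursion for ordinary percolation times. By \eqref{msg}, $Z_v$ arises by finitely many such operations from the $X$'s on the edges that leave the path from $o$ to $v$, each used once. These $X$'s are conditionally independent given all the $\omega$'s. So Theorem~\ref{T:cond} gives (i) for this conditioning, and averaging gives it for conditioning on $(T,\Ui)$.

In the same way, the conditional law of $Y_{(v,w)}\wedge Y_{(w,v)}$ is equivalent to $\Lambda_s$, where $s$ is the first time $t$ at which $v$ or $w$ lies in an infinite cluster of $E_t\setminus\{e\}$. Since $s<U_e$ if and only if $Z^\circ_v\wedge Z^\circ_w<U_e$, this proves (ii).

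If $T$ is infinite, then some $Z_v$ is finite, for otherwise $F=\emptyset$ and the whole tree is a cluster at time one. By (i), a conditionally independent copy a.s.\ does not take the same finite value. This proves (iii). The claims for the PWIT follow by restricting to $E_\lambda$ and letting $\lambda\to\infty$.
\end{proof}

We will also need to go in the opposite direction, starting from an arbitrary solution.

\begin{lemma}[Orienting a solution]\label{L:orient}
Let $F$ be a solution on a locally finite tree, and let $\vec F$ be the set of oriented edges $(v,w)$ with $Z_w\le U_{\{v,w\}}$.
\begin{enumerate}
\item If $e=\{v,w\}\notin F$, then $U_e<Z_v=Z_w$.
\item $(v,w)\in\vec F$ if and only if there is a ray from $w$, not visiting $v$, whose oriented edges lie outside $\vec F$ and have activation times at most $U_{\{v,w\}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), both burning times exceed $U_e$ by \eqref{sol}, and from time $U_e$ on, $v$ and $w$ have the same cluster. For (ii), let $t:=U_{\{v,w\}}$. If $Z_w\le t$, there is a ray from $w$ in $E_t\setminus F$. It avoids $v$ since $\{v,w\}\in F$, and its oriented edges lie outside $\vec F$ by \eqref{sol}. Now suppose that $Z_w>t$ and that a ray as described exists. Its first edge $(w,x)$ satisfies $U_{\{w,x\}}<Z_w\wedge Z_x$, so $\{w,x\}\notin F$ and $Z_x=Z_w>t$. By induction the whole ray lies in $E_t\setminus F$, contradicting $Z_w>t$.
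\end{proof}

\subsection{Independent labels do not help}\label{S:labels}

A random rooted marked graph $(H,o)$, connected and locally finite, is \emph{unimodular} if it obeys the mass transport principle: $\E\sum_vf(H,o,v)=\E\sum_vf(H,v,o)$ for all measurable, isomorphism invariant $f\ge0$. We use the following facts.
\begin{itemize}
\item ${\rm UGW}(N)$ is unimodular. Unimodularity is preserved by adding i.i.d.\ marks and by passing to the Bernoulli percolation cluster of the root \cite{AL07}.
\item In a unimodular graph, a property that holds a.s.\ at the root holds a.s.\ at every vertex \cite[Lemma~2.3]{AL07}.
\item Every unimodular random tree is the local weak limit of finite graphs rooted at a uniform vertex. This is a result of Elek and of Elek and Lippner; we use it in the form proved in \cite{BLS15}, which allows unbounded degrees.
\end{itemize}

\begin{proposition}[The burnt set ignores the labels]\label{P:labels}
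For any factor solution on a unimodular random tree $(H,o)$, the indicator of $\{Z_o<\infty\}$ is a.s.\ equal to a measurable function of $(H,\Ui,o)$.
\end{proposition}

The reason is that on a finite graph, very few sets resemble the burnt set of a solution. Consider a graph $H$ with $n$ vertices and distinct activation times, and let $0<\gamma<\frac12$. Call a vertex set $A$ \emph{$\gamma$-admissible} if there are a set $S$ of at most $\gamma n$ vertices and a set $O$ of edges of $H-S$ with the following properties. Here an \emph{$O$-component} is a component of the spanning subgraph of $H-S$ with edge set $O$.
\begin{itemize}
\item[(a)] $A$ is a union of at most $\gamma n$ $O$-components.
\item[(b)] Each edge $e\notin O$ of $H-S$ has an endvertex in $A$ whose $O$-component has all its edges activated before $e$.
\end{itemize}

\begin{lemma}[Counting]\label{L:count}
There are at most $\exp(3{\rm h}(\gamma)n)$ sets that are $\gamma$-admissible, where ${\rm h}(\gamma):=-\gamma\log\gamma-(1-\gamma)\log(1-\gamma)$.
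\end{lemma}

\begin{proof}
Record the set $S$, one \emph{seed} vertex in each $O$-component in $A$, and the numbers of vertices of these components. Listed in a fixed order of the seeds, these numbers are determined by their partial sums. So the record consists of three subsets, each of size at most $\gamma n$, of $n$-element sets. There are at most $\exp(3{\rm h}(\gamma)n)$ records.

To recover $A$, start from the partition of $H-S$ into singletons and go through its edges in order of activation. Call a block \emph{complete} if it contains a seed and has the size recorded for that seed. At each edge, merge the blocks of the endvertices unless one of them is complete. By induction, the blocks are always the components formed by the edges of $O$ seen so far. Indeed, a complete block is a whole $O$-component, so an edge of $O$ between different blocks is accepted, while (b) ensures that every edge outside $O$ is rejected. At the end, $A$ is the union of the blocks that contain a seed.
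\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:labels}]
We first note that
\begin{equation}\label{ties}
\text{a.s.,}\quad Z_v\ne U_e\quad\text{for all vertices $v$ and edges $e$.}
\end{equation}
To see this, let each $v$ send unit mass to both ends of the edge $e$ with $U_e=Z_v$, if there is one. Each vertex sends at most two units. By Lemma~\ref{L:orient}~(i), a finite burning time is shared by infinitely many vertices, so a vertex that receives any mass receives infinite mass. The mass transport principle gives \eqref{ties}.

Let finite graphs $H_n$ converge locally to $(H,o)$. By taking disjoint copies we may assume that their sizes tend to infinity, and we write $n$ for the number of vertices. Give $H$ and $H_n$ activation times and two independent labellings $\Vi,\Vi'$. A function is \emph{local} if it depends only on the marked ball of some fixed radius around the root. The laws of unmarked balls converge in total variation, so the expected average of any bounded measurable local function over $H_n$ converges to its expectation on $(H,o)$.

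Let $\chi$ and $\chi'$ be the values of $1_{\{Z_o<\infty\}}$ obtained from $\Vi$ and $\Vi'$. It suffices to prove that $\chi=\chi'$ a.s. Fix $\eta>0$.

\emph{Step 1: concentration.} Choose a $\{0,1\}$-valued local function $\chi_0$ of $(H,\Ui,\Vi,o)$ with $\P[\chi_0\ne\chi]\le\eta$. We may assume that it reads labels only within distance $R$ of the root, and vanishes unless all degrees within this distance are at most $M$. Let $B$ and $B'$ be the sets of vertices of $H_n$ at which $\chi_0=1$ for the labels $\Vi$ and $\Vi'$. Changing one label changes these sets in at most $C:=(M+1)^R$ vertices. For any set $A$ determined by $\Ui$, the variable $|B'\triangle A|-|B\triangle A|$ has conditional mean zero, and the bounded differences inequality \cite{McD89} gives
\[
\P\big[|B'\triangle A|-|B\triangle A|>\eta n\,\big|\,\Ui\big]\le\exp(-\eta^2n/C^2).
\]
Choose $\gamma$ with $3{\rm h}(\gamma)<\eta^2/C^2$. Admissibility depends only on $H_n$ and $\Ui$. By Lemma~\ref{L:count} and the triangle inequality, with probability tending to one,
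\begin{equation}\label{unif}
|B\triangle B'|\le2|B\triangle A|+\eta n\qquad\text{for all $\gamma$-admissible $A$.}
\end{equation}

\emph{Step 2: an admissible set close to $B$.} On any graph with activation times, let $\ell_e:=\lceil mU_e\rceil$, and let $L$ be a function on the vertices with values in $\{1,\ldots,m,\infty\}$. Call $e=\{v,w\}$ \emph{early} if $\ell_e<L_v=L_w$, \emph{late} if $\ell_e>L_v\wedge L_w$, and \emph{bad} otherwise. Let $S$ be the set of endvertices of bad edges, let $O$ be the set of early edges disjoint from $S$, and let $A:=\{v\notin S:L_v<\infty\}$. Since $L$ is constant on $O$-components, $A$ is a union of such components and (b) holds. Fix $K\ge2/\gamma$. Call a vertex \emph{exceptional} if it lies in $S$, or if it lies in $A$ and its $O$-component has fewer than $K$ vertices. On a graph with $n$ vertices of which at most $\gamma n/2$ are exceptional, $A$ is $\gamma$-admissible.

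Apply this first to $H$, with $L_v:=\lceil mZ_v\rceil$. By Lemma~\ref{L:orient}~(i) and \eqref{ties}, for all large $m$ a given edge is early if it is not in $F$ and late if it is in $F$. If $Z_o<\infty$, then $o$ has an infinite cluster in $E\setminus F$. Hence we can fix $m$ such that
\begin{equation}\label{exc}
\P[o\text{ is exceptional}]<\eta\gamma,\qquad\P[1_{\{o\in A\}}\ne\chi]<\eta .
\end{equation}
Choose local functions $L^k$ with $\sum_k\P[L^k_o\ne L_o]<\infty$. Almost surely, $L^k=L$ for all large $k$ at the root, and hence at each vertex. The events in \eqref{exc} involve $L$ at only finitely many vertices. So \eqref{exc} remains true with $L^k$ in place of $L$, for some fixed large $k$.

Use this local function to define $A$ on $H_n$. Being exceptional and belonging to $A$ are now local properties. By Markov's inequality, for large $n$ the set $A$ is $\gamma$-admissible with probability at least $1-2\eta$. Also $\lim_n\E|B\triangle A|/n\le2\eta$. So \eqref{unif} gives $\limsup_n\E|B\triangle B'|/n\le7\eta$, and local convergence yields $\P[\chi\ne\chi']\le9\eta$. Since $\eta$ is arbitrary, we are done.
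\end{proof}

\subsection{Factor solutions}\label{S:factor}

\begin{proof}[Proof of Theorem~\ref{T:factor}]
Suppose that $F$ is a factor solution on ${\rm UGW}(N)$. Fix $t\in(0,1)$, and let $H$ be the cluster of $o$ in $E_t$, which is a unimodular random tree. For $v\in H$, let $W_v$ be the component of $v$ that remains when the edges of $H$ are removed from $T$, with its times and labels.

Given $H$ and its activation times, the $W_v$ are independent, and the law of $W_v$ depends only on the degree $j$ of $v$ in $H$. This follows from the branching property once we check that the root behaves like the other vertices. The conditional probability that $v$ has degree $k$ in $T$ is proportional to
\[
\P[\deg o=k]\binom kj(1-t)^{k-j}\qquad\text{or}\qquad k\,\P[\deg o=k]\binom{k-1}{j-1}(1-t)^{k-j},
\]
for $v=o$ and $v\ne o$ respectively, and these weights differ by the constant factor $j$.

We can therefore realise $W_v$ as a fixed measurable function of $j$ and a new uniform label at $v$. The isomorphism class of $(T,\Ui,\Vi,v)$ is then a function of $H$, rooted at $v$, with its times and new labels. The restriction of $F$ to $H$ is a solution on $H$ with burning times $[Z_v]_t$. So, after dividing time by $t$, it is a factor solution on $H$. By Proposition~\ref{P:labels}, $1_{\{Z_o\le t\}}$ is a.s.\ a function $\chi_t$ of the cluster of $o$ in $E_t$ with its activation times. By unimodularity, a.s.\ the same functions give $1_{\{Z_w\le t\}}$ for all vertices $w$ and all rational $t\in(0,1)$.

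Let $\vec F$ be as in Lemma~\ref{L:orient}. By \eqref{ties}, $(v,w)\in\vec F$ if and only if $Z_w\le t$ for some rational $t<U_{\{v,w\}}$. For such $t$, the cluster of $w$ in $E_t$ does not contain $v$. Hence the indicator of $(v,w)\in\vec F$ is a fixed function of $U_{\{v,w\}}$ and the weighted subtree behind $(v,w)$.

Apply this function at every word of the oriented tree of Subsection~\ref{S:orient}, to obtain a set $\F\subset\T$. Let $X_\ibf$ be the least $t\in[0,1]$ for which some ray from $\ibf$ avoids $\F$ and has all its times in $[0,t]$, and let $Y_\ibf:=\min_{j\le N_\ibf}X_{\ibf j}$. By Lemma~\ref{L:orient}~(ii), a.s.\ $\ibf\in\F$ if and only if $Y_\ibf\le\tau_\ibf$. If $\ibf\in\F$, then $X_\ibf=\infty$. Otherwise $X_\ibf=\tau_\ibf\vee Y_\ibf=Y_\ibf$. Thus \eqref{rec} holds. Each $X_\ibf$ is the same function of the $\omega$'s above $\ibf$, so we have an endogenous RTP, and $X^\uparrow=X$ by construction. By Lemma~\ref{L:nu} its marginal is $\nu$. This contradicts Theorem~\ref{T:nonend}.

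On the PWIT, let $H$ be the cluster of $o$ in $E_2$. The trees $W_v$ are then i.i.d.\ given $H$ and its times. As above, a factor solution on the PWIT would give one on ${\rm UGW}(N)$ with $N\sim{\rm Poisson}(2)$, which we have just excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:reg}]
If $F$ were measurable, we would have $Z_o\wedge2=z(\Ui)$ a.s.\ for a bounded Borel function $z$. By invariance, $Z_{g(o)}\wedge2=z(\Ui\circ g)$ a.s.\ for each automorphism $g$. Average $z$ over the compact group of automorphisms fixing $o$. By Fubini's theorem this changes $z$ only on a null set, and the average depends only on the isomorphism class of $(T,\Ui,o)$. So $F$ would be a factor solution, contrary to Theorem~\ref{T:factor}.
\end{proof}

\subsection{Other invariant solutions}\label{S:law}

\begin{proof}[Proof of Theorem~\ref{T:law}]
Let $N=d-1$, fix $a\in(\tc,1)$, and let $\mu_0$ be as in Lemma~\ref{L:approx}. Since $T^{(2)}(\mu_0)=\mu_0$, Kolmogorov's theorem provides two families $X,X'$ that satisfy \eqref{msg} for the same $\Ui$, with the following property: the pairs $(X,X')$ on the oriented edges leaving any finite subtree are i.i.d.\ with law $\mu_0$ and independent of the times inside it. This determines the joint law, which is therefore invariant. Lemma~\ref{L:exist} gives solutions $F,F'$ whose burning times satisfy $[Z_v]_a=[Z'_v]_a$. Let $B:=\{v:Z_v\le a\}$.

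By \eqref{sol}, $F$ and $F'$ agree on all edges that meet $B$. By Lemma~\ref{L:orient}~(i), both contain all edges between $B$ and its complement. Let $\sigma:T\setminus B\to\{-1,1\}$ be constant on each component of $T\setminus B$. Define $F^\sigma$ to agree with $F'$ inside the components where $\sigma=-1$, and with $F$ elsewhere. Its burning times $Z^\sigma$ equal $Z'$ on those components and $Z$ elsewhere. Hence $F^\sigma$ is a solution, and $B=\{v:Z^\sigma_v\le a\}$.

Put $\Delta_u:=1_{\{Z_u<\infty\}}-1_{\{Z'_u<\infty\}}$, which vanishes on $B$. Call $v\in B$ a \emph{link} if exactly two of its neighbours, say $u$ and $w$, have $\Delta\ne0$. Fix $\varsigma\in\{-1,1\}$ and require that
\[
\sigma_u\Delta_u\,\sigma_w\Delta_w=\varsigma\qquad\text{at every link.}
\]
Consider the forest formed by $T\setminus B$ and the paths $u,v,w$ through the links. On each of its trees exactly two functions $\sigma$ meet our requirements, and they are negatives of each other. Choose between them by independent fair coins. For $\varsigma=\pm1$, this defines an invariant solution $F^\pm$.

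To tell the two apart, let
\[
\Sigma:=1_{\{Z^\sigma_o\le a\}}\sum_{\{u,w\}}1_{\{Z^\sigma_u<\infty\}}1_{\{Z^\sigma_w<\infty\}},
\]
where the sum is over unordered pairs of distinct neighbours of $o$. This is a fixed function of $(\Ui,F^\sigma)$. With $\sigma_u\Delta_u:=0$ on $B$, we have
\[
1_{\{Z^\sigma_u<\infty\}}=\tfrac12\big(1_{\{Z_u<\infty\}}+1_{\{Z'_u<\infty\}}\big)+\tfrac12\sigma_u\Delta_u .
\]
Average over the coins, on the event that $o\in B$. Each $\sigma_u\Delta_u$ has mean zero. Two neighbours of $o$ with $\Delta\ne0$ lie in the same tree of the forest only if $o$ is a link. So $\sigma_u\Delta_u\sigma_w\Delta_w$ has mean zero, except for the distinguished pair of a link, where it equals $\varsigma$. The expectations of $\Sigma$ for $F^+$ and $F^-$ therefore differ by $\frac12\P[o\text{ is a link}]$.

It remains to see that this probability is positive. Fix two neighbours $u,w$ of $o$. Consider the event that $X_{(o,x)}\le a$ for the $d-2\ge1$ other neighbours $x$, while
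\[
U_{\{o,y\}}>a\quad\text{and}\quad Y_{(o,y)}\le1<Y'_{(o,y)}\qquad(y=u,w).
\]
Its probability is $p(a)^{d-2}(1-a)^2\big(\psi(D(1))-\psi(p(1))\big)^2$, which is positive by Theorem~\ref{T:nonend}. On this event, $o$ and the other neighbours $x$ lie in $B$. For $y=u,w$ we have $X_{(y,o)}=X'_{(y,o)}=\infty$, so $Z_y<\infty=Z'_y$. Thus $o$ is a link.
\end{proof}

\appendix

\section{A tree with a unique solution}

We construct a tree that percolates at its threshold $\rho:=9/10$, so strongly that after this time nothing is left to burn.

\begin{proof}[Proof of Proposition~\ref{P:unique}]
Each vertex at level $n$ will have $c_n\in\{1,2\}$ children. Put $M_n:=\rho^nc_0\cdots c_{n-1}$ and $n_k:=k!$ for $k\ge3$. Take $c_n=2$ for $n<n_3$ and for $n_k\le n<3n_k$. For $3n_k\le n<n_{k+1}$, take $c_n=1$ if $\rho M_n\ge M_{3n_k}/2$ and $c_n=2$ otherwise. Then
\[
\tfrac12M_{3n_k}\le M_n\le M_{3n_k}\le2^{3n_k}\qquad(3n_k\le n\le n_{k+1}).
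\]
For $t<\rho$, the expected number $(t/\rho)^nM_n$ of vertices at level $n$ joined to the root in $E_t$ tends to zero along the levels $n_{k+1}$. So a.s.\ $E_t$ has no infinite cluster.

By the second moment bound \cite{Lyo92}, a vertex at level $n$ is joined to infinity in $E_\rho$ through its descendants with probability at least
\[
\Big(1+(1-\rho)\sum_{j>n}M_n/M_j\Big)^{-1}.
\]
Let $n_k\le n\le2n_k$. The terms with $j\le3n_k$ sum to at most $1/(2\rho-1)=5/4$. For $l\ge k$ and $3n_l<j\le3n_{l+1}$, we have $M_j\ge\frac12(2\rho)^{n_l}M_{2n_l}\ge\frac12(2\rho)^{n_l}M_n$. So the remaining terms contribute at most $\sum_{l\ge k}6n_{l+1}(2\rho)^{-n_l}$, which tends to zero as $k\to\infty$. The probability above is thus at least $8/9-o(1)$. In particular, the threshold is $\rho$.

Let $B$ be the union of the infinite clusters of $E_\rho$. On a path leading away from the root from level $n_k$ to level $2n_k$, each of the first $n_k$ vertices has a child off the path. For large $k$, it is joined to infinity through that child with probability at least $\rho\,(8/9-o(1))\ge0.79$, independently of the others. There are at most $4^{n_k}$ such paths, so the probability that one of them avoids $B$ is at most $(0.84)^{n_k}$. By the Borel--Cantelli lemma, a.s.\ all components of $T\setminus B$ are finite.

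Almost surely no edge has $U_e=\rho$. In any solution, no edge with $U_e<\rho$ is frozen, so $Z=\rho$ on $B$. All edges that meet $B$ and have $U_e>\rho$ are therefore frozen. They include all edges leaving $B$, so $Z=\infty$ outside $B$ and no other edge is frozen. Conversely, this set of edges satisfies \eqref{sol}.
\end{proof}

\begin{thebibliography}{McD89}

\bibitem[Ald00]{Ald00}
D.J.~Aldous. The percolation process on a tree where infinite clusters are frozen. \emph{Math.\ Proc.\ Cambridge Philos.\ Soc.}~128 (2000), 465--477.

\bibitem[AB05]{AB05}
D.J.~Aldous and A.~Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann.\ Appl.\ Probab.}~15 (2005), 1047--1110.

\bibitem[AL07]{AL07}
D.~Aldous and R.~Lyons. Processes on unimodular random networks. \emph{Electron.\ J.\ Probab.}~12 (2007), 1454--1508.

\bibitem[AS04]{AS04}
D.~Aldous and J.M.~Steele. The objective method: probabilistic combinatorial optimization and local weak convergence. In: \emph{Probability on Discrete Structures}, Springer, 2004, 1--72.

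\bibitem[BS18]{BS18}
\'A.~Backhausz and B.~Szegedy. On large-girth regular graphs and random processes on trees. \emph{Random Structures Algorithms}~53 (2018), 389--416.

\bibitem[Ban04]{Ban04}
A.~Bandyopadhyay. Bivariate uniqueness and endogeny for recursive distributional equations: two examples. arXiv:math/0407175.

\bibitem[BLS15]{BLS15}
I.~Benjamini, R.~Lyons and O.~Schramm. Unimodular random trees. \emph{Ergodic Theory Dynam.\ Systems}~35 (2015), 359--373.

\bibitem[Ker14]{Ker14}
D.~Kerr. Bernoulli actions of sofic groups have completely positive entropy. \emph{Israel J.\ Math.}~202 (2014), 461--474.

\bibitem[Lyo92]{Lyo92}
R.~Lyons. Random walks, capacity and percolation on trees. \emph{Ann.\ Probab.}~20 (1992), 2043--2088.

\bibitem[MSS18]{MSS18}
T.~Mach, A.~Sturm and J.M.~Swart. A new characterization of endogeny. \emph{Math.\ Phys.\ Anal.\ Geom.}~21 (2018). arXiv:1801.05253.

\bibitem[McD89]{McD89}
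C.~McDiarmid. On the method of bounded differences. In: \emph{Surveys in Combinatorics, 1989}, Cambridge University Press, 148--188.

\bibitem[RSS22]{RSS22}
B.~R\'ath, J.M.~Swart and M.~Sz\H{o}ke. A phase transition between endogeny and nonendogeny. \emph{Electron.\ J.\ Probab.}~27 (2022). arXiv:2103.14408.

\bibitem[RST21]{RST21}
B.~R\'ath, J.M.~Swart and T.~Terpai. Frozen percolation on the binary tree is nonendogenous. \emph{Ann.\ Probab.}~49 (2021), 2272--2316. Numbering as in arXiv:1910.09213.

\bibitem[War05]{War05}
J.~Warren. Dynamics and endogeny for recursive processes on trees. arXiv:math/0506038.

\end{thebibliography}

\end{document}
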